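\documentclass[11pt]{article}

\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newenvironment{proof}{Proof. \ }{\ \hfill QED.}

\def\bbR{\mathbb{R}}
\def\dx{\mathrm{d}x}
\def\dpsi{\mathrm{d}\psi}
\def\dtheta{\mathrm{d}\theta}
\def\SL{\mathrm{SL}}

\begin{document}

\title{On $f$-divergences between Cauchy distributions:\\
A proof by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Nielsen and Okamura that every
$f$-divergence between two univariate Cauchy densities $p$ and $q$ is symmetric
and is a strictly increasing function of their chi-squared divergence $\chi$.
The imaginary part of one partial fraction decomposition shows that
$q-p=\sqrt{2\chi pq}\,\sin\psi$, where the angle $\psi$ is uniformly distributed
under the mixture $\frac{p+q}{2}$.
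We then read both the symmetry and the monotonicity from this identity.
No group action is used, and the generator $f$ need not be differentiable.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\bbR_+=[0,\infty)$ and $\bbR_{++}=(0,\infty)$.
For $\lambda=(l,s)\in\bbR\times\bbR_{++}$, the Cauchy distribution with location
$l$ and scale $s$ has density
$$
p_\lambda(x):=\frac{s}{\pi\left((x-l)^2+s^2\right)},\qquad x\in\bbR.
$$
A {\em generator} is a convex function $f:\bbR_{++}\to\bbR$ with $f(1)=0$.
It is {\em strictly convex at $1$} if it is not affine on any neighborhood of $1$.
The associated $f$-divergence~\cite{Csiszar} between positive densities is
$$
I_f(p:q):=\int_\bbR p(x)\,f\left(\frac{q(x)}{p(x)}\right)\dx.
$$
For $\lambda=(l,s)$ and $\lambda'=(l',s')$, we set
$$
\chi(\lambda,\lambda'):=\frac{(l-l')^2+(s-s')^2}{2ss'}.
$$

An $f$-divergence usually depends on the order of its arguments.
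For Cauchy densities, however, the closed forms of the Kullback-Leibler
divergence~\cite{CN} and of the chi-squared divergence~\cite{Voronoi} are
symmetric, and the latter equals $\chi$.
Nielsen and Okamura~\cite[Theorems 1 and 2]{NO} proved that
$I_f(p_\lambda:p_{\lambda'})=h_f(\chi(\lambda,\lambda'))$ for every $f$ and some
function $h_f$.
Their proof shows that $I_f$ is invariant under $\SL(2,\bbR)$, and that $\chi$ is
a maximal invariant for this action, following McCullagh
(see~\cite{McCullagh}, and~\cite{NO2026} for general transformation models).
In a separate argument, they differentiate under the integral sign to show that
$h_f$ is strictly increasing when $f$ is $C^1$ away from $1$ and $f'(x)<f'(y)$ for
all $x<1<y$~\cite[Theorem 3]{NO}.

The closest earlier work is that of Verd\'u~\cite[Theorem 10]{Verdu}, who obtained
the explicit formula
\begin{equation}\label{eq:verdu}
I_f(p_\lambda:p_{\lambda'})
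=\frac{1}{\pi}\int_0^\pi
f\left(\frac{1}{\zeta+\sqrt{\zeta^2-1}\,\cos\theta}\right)\dtheta,
\qquad \zeta:=1+\chi(\lambda,\lambda').
\end{equation}
This gives the simplest earlier proof of the symmetry that we know.\footnote{We
quote Eq.~\ref{eq:verdu} from its restatement in~\cite[\S4]{Okamura}, and have not
checked it against the text of~\cite{Verdu}. The derivation recalled in
Appendix~\ref{sec:verdu} is, as far as we remember, essentially Verd\'u's. We
claim no credit for it.}
It is derived by taking as variable an angle that is uniform under $p_\lambda$.
One has to expand the density ratio as a trigonometric polynomial, and then
identify its amplitude through a quartic identity in the parameters.
The monotonicity needs a further argument, because the integrand in
Eq.~\ref{eq:verdu} is not monotone in $\zeta$.

In this note, we use instead an angle that is uniform under the {\em mixture} of
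the two densities. This simplifies the proof in two ways.
First, the expansion and the quartic identity disappear: $\sqrt{2\chi}$ arises
directly from the modulus of a product.
Second, $\chi$ enters the resulting integral only as a scale factor, so the
monotonicity reduces to the monotonicity of the chord slopes of $f$.

We prove the key identity in \S\ref{sec:identity}, the symmetry in
\S\ref{sec:symmetry}, and the monotonicity in \S\ref{sec:increasing}.
In \S\ref{sec:examples}, we check that $\chi$ is the chi-squared divergence and
work out two more examples.
Together these give Theorems 1--3 of~\cite{NO}, the last without its smoothness
assumption. None of the proofs relies on the works cited.
Appendix~\ref{sec:verdu} is included only for comparison.

\section{Symmetry and monotonicity of the $f$-divergences between Cauchy
distributions}

The map $u\mapsto\sqrt{u}-1/\sqrt{u}$ is a continuous increasing bijection from
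$\bbR_{++}$ onto $\bbR$. Let $r$ be its inverse, so that $r(0)=1$ and
$r(-t)=1/r(t)$. For a generator $f$, let
$$
\Phi_f(t):=\frac{f(r(t))}{1+r(t)},\qquad t\in\bbR.
$$
This function is continuous, because a convex function on an open interval is
continuous. The main result is the following.

\begin{theorem}\label{thm:main}
For every generator $f$ and all $\lambda,\lambda'\in\bbR\times\bbR_{++}$, we have
$$
I_f(p_\lambda:p_{\lambda'})=I_f(p_{\lambda'}:p_\lambda)
=h_f(\chi(\lambda,\lambda')),
$$
where
\begin{equation}\label{eq:hf}
h_f(v):=\frac{1}{\pi}\int_0^{2\pi}\Phi_f\left(\sqrt{2v}\,\sin\psi\right)\dpsi,
\qquad v\in\bbR_+.
\end{equation}
In particular, $h_f$ is finite and $h_f(0)=0$.
\end{theorem}

Below we abbreviate $p=p_\lambda$, $q=p_{\lambda'}$ and
$\chi=\chi(\lambda,\lambda')$.

\subsection{An identity between two Cauchy densities}\label{sec:identity}

\begin{lemma}\label{lem:key}
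There is a smooth function $\psi:\bbR\to\bbR$ such that
$$
q-p=\sqrt{2\chi\,pq}\;\sin\psi
\qquad\textup{and}\qquad
\psi'=\pi(p+q).
$$
\end{lemma}

\begin{proof}
Let $z:=l-is$ and $w:=l'-is'$, so that $|z-w|^2=2\chi ss'$.
For real $x$, the number
$$
\frac{1}{z-x}=\frac{(l-x)+is}{(x-l)^2+s^2}
$$
has imaginary part $\pi p(x)$, modulus $\sqrt{\pi p(x)/s}$, and argument
$\alpha(x):=\frac{\pi}{2}+\arctan\frac{x-l}{s}$. Note that $\alpha'=\pi p$.
Likewise, $\frac{1}{w-x}$ has imaginary part $\pi q(x)$, modulus
$\sqrt{\pi q(x)/s'}$, and an argument $\beta(x)$ with $\beta'=\pi q$.
Write $z-w=|z-w|e^{i\gamma}$, with any real $\gamma$ if $z=w$, and take imaginary
parts in
$$
\frac{1}{w-x}-\frac{1}{z-x}=(z-w)\cdot\frac{1}{z-x}\cdot\frac{1}{w-x}.
$$
Since moduli multiply and arguments add, we obtain
$$
\pi(q-p)=\sqrt{2\chi ss'}\,\sqrt{\frac{\pi p}{s}}\,\sqrt{\frac{\pi q}{s'}}\,
\sin(\gamma+\alpha+\beta).
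$$
Hence $\psi:=\gamma+\alpha+\beta$ has both properties.
\end{proof}

\begin{remark}
The ingredients of this proof are classical.
The use of a complex parameter for the Cauchy family is due to
McCullagh~\cite{McCullagh}.
The angle $\alpha$ is the usual uniform angle behind a Cauchy variable, and adding
such angles is the standard way to differentiate the argument of a Blaschke
product.
We have not seen Lemma~\ref{lem:key} stated, or applied to divergences, before.
\end{remark}

\subsection{Symmetry (proof of Theorem~\ref{thm:main})}\label{sec:symmetry}

\begin{proof}
By Lemma~\ref{lem:key}, we have $\sqrt{q/p}-\sqrt{p/q}=\sqrt{2\chi}\,\sin\psi$,
that is, $q/p=r(\sqrt{2\chi}\,\sin\psi)$. Therefore
$$
I_f(p:q)=\int_\bbR\frac{f(q/p)}{1+q/p}\,(p+q)\,\dx
=\frac{1}{\pi}\int_\bbR\Phi_f\left(\sqrt{2\chi}\,\sin\psi(x)\right)\psi'(x)\,\dx.
$$
As $x$ runs through $\bbR$, the angle $\psi$ increases by
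$\pi\int_\bbR(p+q)\,\dx=2\pi$, which is one period of the sine.
So the last expression is $h_f(\chi)$.
The symmetry follows from $\chi(\lambda,\lambda')=\chi(\lambda',\lambda)$, and
$h_f(0)=2\Phi_f(0)=0$.
\end{proof}

\subsection{Monotonicity of the function $h_f$}\label{sec:increasing}

\begin{theorem}\label{thm:increasing}
For every generator $f$, the function $h_f$ is non-decreasing, and hence maps
$\bbR_+$ to $\bbR_+$.
It is strictly increasing if and only if $f$ is strictly convex at $1$.
\end{theorem}

\begin{proof}
Pairing $\psi$ with $\psi+\pi$ in Eq.~\ref{eq:hf} gives
\begin{equation}\label{eq:folded}
h_f(v)=\frac{1}{\pi}\int_0^{\pi}G_f\left(\sqrt{2v}\,\sin\psi\right)\dpsi,
\qquad G_f(t):=\Phi_f(t)+\Phi_f(-t).
\end{equation}
We have $G_f(0)=0$. For $t>0$ and $u:=r(t)>1$,
\begin{equation}\label{eq:G}
G_f(t)=\frac{f(u)+uf(1/u)}{u+1}
=\frac{u-1}{u+1}\,\bigl(S(u)-S(1/u)\bigr),
\qquad S(y):=\frac{f(y)-f(1)}{y-1}.
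\end{equation}
The factor $\frac{u-1}{u+1}$ is positive and strictly increasing in $u$.
By convexity, the chord slope $S$ is non-decreasing on $\bbR_{++}\setminus\{1\}$.
So the factor $S(u)-S(1/u)$ is non-negative and non-decreasing in $u$, and it
vanishes exactly when $f$ is affine on $[1/u,u]$.

Thus $G_f$ is non-decreasing on $\bbR_+$.
It is strictly increasing if $f$ is strictly convex at $1$, and it vanishes near
$0$ otherwise.
Since $0<\sin\psi\le1$ on $(0,\pi)$, Eq.~\ref{eq:folded} passes each of these
properties on to $h_f$.
\end{proof}

\begin{remark}
The quantity $G_f(t)$ is the $f$-divergence between the two-point distributions
$\left(\frac{1}{1+u},\frac{u}{1+u}\right)$ and
$\left(\frac{u}{1+u},\frac{1}{1+u}\right)$.
Eq.~\ref{eq:folded} is therefore an instance of the decomposition of a symmetric
binary-input channel into binary symmetric channels, which is familiar in coding
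theory~\cite[Chapter 4]{RU}.
For a Cauchy pair, every component becomes more informative as $\chi$ grows.
\end{remark}

\subsection{Three examples}\label{sec:examples}

With $u=r(t)$, we have $t^2=(u-1)^2/u$ and $t^2+4=(u+1)^2/u$.
We apply Eq.~\ref{eq:folded} and Eq.~\ref{eq:G} to recover three known formulas.

\subsubsection{The chi-squared divergence}

For $f(u)=(u-1)^2$, we find $G_f(t)=t^2$, so that
$$
h_f(v)=\frac{2v}{\pi}\int_0^\pi\sin^2\psi\,\dpsi=v.
$$
Hence $\chi(\lambda,\lambda')$ is the chi-squared divergence between $p_\lambda$
and $p_{\lambda'}$, taken in either order.
This completes the proof that every $f$-divergence with $f$ strictly convex at $1$
is a strictly increasing function of the chi-squared divergence.

\subsubsection{The total variation distance}

For $f(u)=\frac12|u-1|$, we find $G_f(t)=t/\sqrt{t^2+4}$ for $t\ge0$.
Substituting $c=\cos\psi$ gives
$$
h_f(v)=\frac{1}{\pi}\int_{-1}^{1}\frac{\sqrt{v}\,\mathrm{d}c}{\sqrt{v+2-vc^2}}
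=\frac{2}{\pi}\arcsin\sqrt{\frac{v}{v+2}}
=\frac{2}{\pi}\arctan\sqrt{\frac{v}{2}}.
$$

\subsubsection{The LeCam-Vincze divergence}

For $f(u)=(u-1)^2/(1+u)$, we find $G_f(t)=2-8/(t^2+4)$, so that
$$
h_f(v)=2-\frac{4}{\pi}\int_0^\pi\frac{\dpsi}{2+v\sin^2\psi}
=2-\frac{4}{\sqrt{2(v+2)}}.
$$

\appendix

\section{Revisiting Verd\'u's formula}\label{sec:verdu}

We recall how Eq.~\ref{eq:verdu} is derived, so that the two proofs can be
compared.
Let $d:=l-l'$ and $x=l+s\tan\frac{\theta}{2}$ with $|\theta|<\pi$, so that
$p(x)\,\dx=\frac{\dtheta}{2\pi}$.
Clearing denominators and applying the double-angle formulas gives
$$
\frac{p(x)}{q(x)}
=\frac{\left(d\cos\frac{\theta}{2}+s\sin\frac{\theta}{2}\right)^2
+s'^2\cos^2\frac{\theta}{2}}{ss'}
=\zeta+\frac{d^2+s'^2-s^2}{2ss'}\cos\theta+\frac{d}{s'}\sin\theta.
$$
The identity
$$
(d^2+s'^2-s^2)^2+4d^2s^2=(d^2+s^2+s'^2)^2-4s^2s'^2
$$
shows that the oscillating part has amplitude $\sqrt{\zeta^2-1}$.
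A shift of phase then yields Eq.~\ref{eq:verdu}.
In our proof, the single product in Lemma~\ref{lem:key} replaces both of these
computations.

Eq.~\ref{eq:verdu} and Eq.~\ref{eq:hf} of course define the same function $h_f$,
but only the latter displays its monotonicity.
Indeed, fix $\theta\in(\frac{\pi}{2},\pi)$.
As $\zeta$ increases from $1$, the quantity $\zeta+\sqrt{\zeta^2-1}\cos\theta$
falls below $1$, returns to $1$, and then tends to infinity.
So already for $f(u)=(u-1)^2$, the integrand in Eq.~\ref{eq:verdu} rises from $0$
and comes back to $0$.
The integrand in Eq.~\ref{eq:folded} is non-decreasing in $v$ for every $\psi$ and
every generator.

\end{document}
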